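\documentclass[11pt,a4paper]{article}
\usepackage[a4paper, total={5.8in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\cc}{\textsc{Correlation Clustering}}
\newcommand{\hcc}{\textsc{Hierarchical Correlation Clustering}}

\begin{document}
\title{From Correlation Clustering to Tree Metrics\\ with Recursive Local Search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given dissimilarities $D$ between $n$ points, numerical taxonomy asks for the tree metric, or the ultrametric, that is closest to $D$ in the $\ell_p$ norm. With two distance values, the ultrametric problem is \cc, which can now be approximated slightly below $4/3$. With more values much less is known. For $\ell_1$ and distances in $\{0,\dots,\Delta\}$, the best published ratio is $\min(\Delta+2,\,25.79)$ for ultrametrics, and the standard reduction triples it for trees.

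We give a deterministic $(2^{1/p}+\eps)$-approximation for both problems, for every fixed $p\ge1$, in time $n^{\poly(\Delta)}$. The ratio is $2+\eps$ for total error and $\sqrt2+\eps$ for least squares. It does not depend on $\Delta$, and nothing is lost in passing from ultrametrics to trees. For $\ell_1$ and ultrametrics we also get $2+\eps$ in polynomial time for distances of any magnitude with a bounded number of significant bits. The algorithm is a local search that inserts whole subtrees and builds them recursively. Its analysis charges each pair the factor $2$ at only one level.
\end{abstract}

\section{Introduction}
Summarizing pairwise dissimilarities by a tree is a basic task in phylogenetics and in hierarchical clustering, studied at least since Cavalli-Sforza and Edwards~\cite{CE67}. The input is a set $V$ of $n$ points and a number $D(u,v)\ge0$ for each pair. We seek a tree metric $T$ that minimizes
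\[
\|T-D\|_p^p=\sum_{uv\in\binom V2}|T(u,v)-D(u,v)|^p .
\]
In the ultrametric version, $T$ must satisfy $T(u,w)\le\max(T(u,v),T(v,w))$. In both versions we allow distinct points to be at distance zero.

For $D\in\{0,1\}$ and $p=1$, the ultrametric version is \cc~\cite{BBC04}, which is APX-hard~\cite{CGW05}. Rounding the standard LP gave the ratios $4$, $2.5$ and $2.06$~\cite{CGW05,ACN08,CMSY15}. Cohen-Addad, Lee, and Newman~\cite{CLN22} then used the Sherali-Adams hierarchy to reach $1.994+\eps$. Further work gave $1.73+\eps$~\cite{CLLN23}, $1.485+\eps$~\cite{CCL24}, $1.3865+\eps$~\cite{GS26}, and most recently $4/3-10^{-63}$~\cite{AK26}.

Little of this progress carries over to trees. As observed in~\cite{CLN22}, a better ratio for \cc\ improves the known constant for tree fitting only slightly. The difficulty is that the clusterings at different scales must be nested. For $p=1$ and distances in $\{0,\dots,\Delta\}$, Ailon and Charikar~\cite{AC11} gave a $(\Delta+2)$-approximation for ultrametrics. Cohen-Addad, Das, Kipouridis, Parotsidis, and Thorup~\cite{CDK21} gave the first constant for arbitrary distances, and An, Kao, Lee, and Lee~\cite{AKLL25} lowered it to below $25.79$. Tree metrics are handled by a reduction to ultrametrics that loses a factor of about $3$~\cite{ABF99,CDK21}. For $1<p<\infty$, the published ratios known to us grow with $n$ or with $\Delta$; for arbitrary distances the ratio is $O((\log n\log\log n)^{1/p})$~\cite{AC11}.

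We show that for bounded integer distances, all of these problems have the same small ratio.

\begin{theorem}\label{thm:main}
Fix $p\ge1$ and $\eps>0$. Given $D:\binom V2\to\{0,\dots,\Delta\}$, a deterministic algorithm finds in time $n^{\poly(\Delta)}$ a tree metric $T$ such that
\[
\|T-D\|_p^p\le(2+\eps)\,\|T^*-D\|_p^p
\]
for every tree metric $T^*$. The same statement holds for ultrametrics.
\end{theorem}

In terms of the norm, this is a $(2^{1/p}+\eps)$-approximation. The time is polynomial for constant $\Delta$ and quasi-polynomial for polylogarithmic $\Delta$. The latter case includes Hamming distances between sequences of polylogarithmic length. For total error and ultrametrics, only the precision of the input needs to be bounded, and not its range.

\begin{theorem}\label{thm:float}
Fix an integer $\nu\ge1$ and $\eps>0$. If every $D(u,v)$ is a nonnegative integer with at most $\nu$ significant bits, then a deterministic polynomial-time algorithm finds a $(2+\eps)$-approximate ultrametric in the $\ell_1$ norm.
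\end{theorem}

These results have two limitations. They do not improve the ratio for \cc\ itself, and they do not give polynomial time for distances of unrestricted precision. The proofs use no LP and rest on the following two ideas.

\begin{itemize}
\item Cohen-Addad, Lolck, Pilipczuk, Thorup, Yan, and Zhang~\cite{CLP24} showed that a clustering which cannot be improved by inserting one cluster is a $2$-approximation. The factor $2$ falls only on pairs that the optimum separates, as in the analysis of expansion moves~\cite{BVZ01}. We use the slack on the other pairs to pay for a \emph{recursive} $2$-approximation inside the inserted cluster, so the losses at different levels do not multiply. For this to work, we must find a good cluster without knowing a good hierarchy inside it. We do so by editing the optimal hierarchy in the analysis, in a way whose effect on the vertex set the algorithm can reproduce from a small sample. See Sections~\ref{sec:algo}, \ref{sec:analysis} and~\ref{sec:sampling}.

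\item A rooted tree metric is a hierarchy together with a depth for each point. The reduction of~\cite{ABF99} reads the depths off one row of $D$, which causes the factor $3$. We root the optimal tree at its centroid. A wrong depth then changes about half of the distances from a point, and sampling finds depths that lose only a factor $1+\eps$. See Section~\ref{sec:trees}.
\end{itemize}

\subsection{Further Related Work}
For the $\ell_\infty$ norm, the best ultrametric can be computed exactly~\cite{FKW95} and the best tree metric can be approximated within $3$~\cite{ABF99}. Harb, Kannan, and McGregor~\cite{HKM05} gave an $O((k\log n)^{1/p})$-approximation for inputs with $k$ distinct distances. Minimizing the number of changed distances was studied in~\cite{CFLM22,Kip23}.

Our sampling arguments adapt known methods for dense problems. Enumerating over a sample, and processing the vertices in blocks against a hybrid solution, go back to~\cite{AKK99,GGR98}; see also~\cite{MS08}. Giotis and Guruswami~\cite{GG06} and Karpinski and Schudy~\cite{KS09} obtained multiplicative guarantees for clustering with a bounded number of clusters. From~\cite{KS09} we take the idea of fixing the clear-cut vertices first and running an additive scheme on the rest. Confining an unknown cluster to a small set is the role of preclustering in~\cite{CLLN23,CLP24} and of localization in~\cite{GS26}.

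\section{Preliminaries}
A \emph{configuration} of height $M$ on a set $S\subseteq V$ is a symmetric function $h:S\times S\to\{0,\dots,M\}$ such that
\begin{equation}\label{eq:conf}
h(u,w)\ge\min(h(u,v),h(v,w))\qquad\text{for all }u,v,w\in S.
\end{equation}
We call $r_v:=h(v,v)$ the \emph{depth} of $v$. Taking $u=w$ in~\eqref{eq:conf} gives $h(u,v)\le r_u$. A configuration describes points placed at the nodes of a rooted tree with unit edges, where $h(u,v)$ is the depth of the lowest common ancestor. The distance between $u$ and $v$ in this tree is $r_u+r_v-2h(u,v)$. The \emph{label} of $v\in V$ is $r_v$ if $v\in S$, and $\bot$ otherwise.

A \emph{hierarchy} with $L$ levels is a configuration of height $L$ in which all depths equal $L$. Its clusters at level $t\in\{1,\dots,L\}$ are the classes of the relation $h(u,v)\ge t$, so level $1$ is the coarsest.

A \emph{position} for a configuration $h$ on $S$ is a pair $(\rho,g)$, where $\rho\in\{0,\dots,M\}$ and $g$ is a function on $S$ of one of two kinds. Either $g\equiv0$, or $g=\min(\eta,h(w,\cdot))$ for an \emph{anchor} $w\in S$ and an integer $0\le\eta\le\min(\rho,r_w)$. It describes a new point of depth $\rho$ that leaves the path to $w$ at depth $\eta$.

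\begin{lemma}\label{lem:pos}
Let $h$ be a configuration on $S$.
\begin{enumerate}
\item[(a)] If $v\in S$ and $S'\subseteq S\setminus\{v\}$, then $(r_v,h(v,\cdot)|_{S'})$ is a position for $h|_{S'}$.
\item[(b)] Given any new points $v$ with positions $(\rho_v,g_v)$, we can extend $h$ to a configuration with $r_v=\rho_v$ and $h(v,\cdot)|_S=g_v$ for all of them.
\end{enumerate}
\end{lemma}
\begin{proof}
Both parts are trivial when the old set is empty. For (a), choose $w\in S'$ maximizing $\eta:=h(v,w)$. For $u\in S'$ we have $h(v,u)\le\eta$. Hence~\eqref{eq:conf} gives $h(w,u)\ge h(v,u)\ge\min(\eta,h(w,u))$, and so $h(v,u)=\min(\eta,h(w,u))$.

For (b), let $w_v,\eta_v$ describe $g_v$, with $\eta_v=0$ if $g_v\equiv0$. For an old point $u$, put $w_u=u$ and $\eta_u=r_u$. Give distinct points $u,v$ the value $\min(\eta_u,\eta_v,h(w_u,w_v))$. This satisfies~\eqref{eq:conf} and has the required restrictions.
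\end{proof}

\subsection{The weighted hierarchical problem}
Both main theorems reduce to a weighted form of \hcc. Each pair $e\in\binom V2$ has a target $\tau(e)\in\{0,\dots,L\}$ and integer weights $w_1(e),\dots,w_L(e)\in[1,\Lambda]$. Define
\[
c_e(k):=\sum_{\min(k,\tau(e))<t\le\max(k,\tau(e))}w_t(e).
\]
The cost of a hierarchy $Q$ on $V$ is $\cost(Q):=\sum_e c_e(Q(e))$. Thus $e$ pays $w_t(e)$ at each level $t$ where $Q$ disagrees with its target. We write $W:=L\Lambda$, so that $0\le c_e\le W$.

\begin{theorem}\label{thm:hcc}
For $0<\eps\le1$, this problem has a deterministic $(2+\eps)$-approximation running in time $n^{\poly(L,\Lambda,1/\eps)}$.
\end{theorem}

The \emph{inner instance} on $S\subseteq V$ is obtained by dropping level $1$. It has $L-1$ levels, targets $\max(\tau(e)-1,0)$, and weights $w_2,\dots,w_L$. Let $\tilde c_e$ be its cost functions. Let $c^1_e$ be $w_1(e)$ if $\tau(e)=0$, and $0$ otherwise. Then
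\begin{equation}\label{eq:inner}
c_e(k+1)=c^1_e+\tilde c_e(k)\qquad(0\le k\le L-1).
\end{equation}

\section{Algorithm}\label{sec:algo}
Let $\gamma:=\eps/(2L_0)$, where $L_0$ is the number of levels of the original instance. The same $\gamma$ is used in all recursive calls. Let $\alpha_L:=2+2\gamma L$, so that $2\le\alpha_L\le3$ for $L\le L_0$.

The algorithm maintains a hierarchy $Q$. To \emph{insert} a set $S$, it restricts $Q$ to $V\setminus S$, makes $S$ a new cluster at level $1$, and fills in the lower levels of $S$ by a recursive call on the inner instance. We denote the result by $Q^S$.

The sets to be tried are chosen using the following estimate of the change in cost. For a hierarchy $g$ with $L-1$ levels on a set $S$, let
\begin{equation}\label{eq:psi}
\Psi_Q(g):=\sum_{v\in S}a_v+\sum_{e\in\binom S2}\psi_e(g(e)),
\end{equation}
where
\begin{align*}
a_v&:=\sum_{e\ni v}\big(c_e(0)-c_e(Q(e))\big),\\
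\psi_e(k)&:=c^1_e+\alpha_{L-1}\,\tilde c_e(k)-2c_e(0)+c_e(Q(e)).
\end{align*}
Here $a_v$ is the change in cost caused by isolating $v$. The factor $\alpha_{L-1}$ allows for the loss in the recursive call. We have $|\psi_e|\le4W$.

Let $P$ be an optimal hierarchy, and let $\opt:=\cost(P)$. For a level-$1$ cluster $C$ of $P$, let $P_C$ be the hierarchy with $L-1$ levels that $P$ induces inside $C$. Define
\[
\Gamma(v):=\{v\}\cup\{u:\tau(uv)\ge1\},\qquad
b_v:=|\Gamma(v)\sd C|\ \ (v\in C),\qquad b(C):=\sum_{v\in C}b_v .
\]
Each pair on which $P$ errs at level $1$ is counted twice in $\sum_Cb(C)$, and it costs at least $1$. Therefore
\begin{equation}\label{eq:b}
\sum_C b(C)\le2\,\opt .
\end{equation}

The next lemma supplies the sets to be inserted. It is proved in Section~\ref{sec:cand}. The algorithm computes only the sets, and never the hierarchy $g$.

\begin{lemma}\label{lem:cand}
Given $Q$, we can compute in time $n^{\poly(L,\Lambda,1/\gamma)}$ a list $\mathcal S(Q)$ of subsets of $V$, containing $\emptyset$ and all singletons, with the following property. If $a_v\ge0$ for all $v$, then for every level-$1$ cluster $C$ of $P$ there are a set $S\in\mathcal S(Q)$ and a hierarchy $g$ on $S$ such that
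\[
\Psi_Q(g)\le\Psi_Q(P_C)+\gamma\, b(C).
\]
\end{lemma}

\begin{algorithm}[h]
\caption{Procedure \texttt{Fit} for an instance on $V$ with $L$ levels.}\label{algo}
\lIf{$L=0$ or $|V|\le1$}{\Return the only hierarchy}
$Q\gets$ the hierarchy in which all clusters are singletons\;
Compute the list $\mathcal S(Q)$ of Lemma~\ref{lem:cand}\;\label{line:list}
\ForEach{$S\in\mathcal S(Q)$}{
  Call \texttt{Fit} on the inner instance on $S$ and form $Q^S$\;
  \lIf{$\cost(Q^S)<\cost(Q)$}{set $Q\gets Q^S$ and go to Line~\ref{line:list}}
}
\Return $Q$\;
\end{algorithm}

\section{Analysis}\label{sec:analysis}
In this section we prove Theorem~\ref{thm:hcc}, except for one sampling lemma that is deferred to Section~\ref{sec:sampling}.

\subsection{The Factor 2 Is Paid Only Once}
\begin{lemma}\label{lem:ratio}
On an instance with $L$ levels, Algorithm~\ref{algo} is an $\alpha_L$-approximation.
\end{lemma}
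\begin{proof}
We use induction on $L$. For $L=0$ the cost is zero. Let $L\ge1$, write $\alpha:=\alpha_{L-1}$, and let $Q$ be the output.

Take $S\in\mathcal S(Q)$, and let $g^S$ be the result of the recursive call. Inserting $S$ changes the cost of a pair with one end in $S$ by $c_e(0)-c_e(Q(e))$. By~\eqref{eq:inner}, it changes the cost of a pair inside $S$ by $c_e^1+\tilde c_e(g^S(e))-c_e(Q(e))$. The sum $\sum_{v\in S}a_v$ counts pairs of the first kind once and pairs of the second kind twice. Since the insertion does not improve $Q$,
\[
0\le\sum_{v\in S}a_v+\sum_{e\in\binom S2}\big(c^1_e+\tilde c_e(g^S(e))-2c_e(0)+c_e(Q(e))\big).
\]
By induction, $\sum_e\tilde c_e(g^S(e))\le\alpha\sum_e\tilde c_e(g(e))$ for every hierarchy $g$ on $S$. Hence $\Psi_Q(g)\ge0$ for every hierarchy $g$ on a set in the list.

For singletons, this says that $a_v\ge0$. So Lemma~\ref{lem:cand} applies and gives $\Psi_Q(P_C)\ge-\gamma b(C)$ for every $C$. By~\eqref{eq:b},
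\[
\sum_C\Psi_Q(P_C)\ge-2\gamma\,\opt .
\]
We now evaluate the left side pair by pair. A pair with $P(e)=0$ contributes
\[
2c_e(P(e))-2c_e(Q(e)).
\]
A pair with $P(e)\ge1$ contributes
\[
c^1_e+\alpha\,\tilde c_e(P(e)-1)-c_e(Q(e)).
\]
Since $\alpha\ge2$, both expressions are at most $\alpha\,c_e(P(e))-c_e(Q(e))$. Thus $-2\gamma\,\opt\le\alpha\,\opt-\cost(Q)$, which gives $\cost(Q)\le\alpha_L\,\opt$.
\end{proof}

\subsection{Locating an Optimal Cluster}
Fix a level-$1$ cluster $C$ of $P$. Write $s:=|C|$, $b:=b(C)$ and $\kappa:=1/(8W)$. We show how to decide membership in $C$ for all but a small multiple of $b/s$ vertices.

\begin{claim}\label{cl:opt}
Every $v\in C$ has $|\Gamma(v)\cap C|\ge\kappa s$. Every $v\notin C$ has $|\Gamma(v)\sd C|>2\kappa s$.
\end{claim}
\begin{proof}
Let $v\in C$ and $j:=|\Gamma(v)\cap C|$. Isolating $v$ saves at least $1$ on each of $s-j$ pairs, and loses at most $W$ on each of $j-1$ pairs. As $P$ is optimal, $j\ge s/(W+1)$.

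Let $v\notin C$ and $j:=|\Gamma(v)\sd C|$. Move $v$ into $C$, and make it a singleton at all lower levels. This saves at least $1$ on each of at least $s-j$ pairs. Only pairs $vu$ with $u\in\Gamma(v)\sd C$ can become more expensive, each by at most $W$. So again $j\ge s/(W+1)$, and this exceeds $2\kappa s$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $0<\delta<1$, $m:=\lceil\kappa^{-1}\ln(1/\delta)\rceil+1$ and $K:=3m+2/\kappa$. In time $n^{O(m)}$ we can list pairs of sets $I\subseteq U\subseteq V$ such that, for every $C$, one of the pairs satisfies
\[
I\subseteq C,\qquad |C\setminus U|\le3\delta\,\frac bs,\qquad |U\setminus C|\le3m\,\frac bs,\qquad |U\setminus I|\le K\,\frac bs .
\]
\end{lemma}
\begin{proof}
Draw $z_1,\dots,z_m$ independently and uniformly from $C$, and let $U:=\bigcup_i\Gamma(z_i)$. Then $\E|U\setminus C|\le mb/s$. A vertex $v\in C$ is missing from $U$ with probability $(1-y)^m$, where $y=|\Gamma(v)\cap C|/s$. We have $1-y\le b_v/s$, and $y\ge\kappa$ by Claim~\ref{cl:opt}. So this probability is at most $\delta b_v/s$. By Markov's inequality, some sample satisfies the second and third conditions.

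If $b/s>\kappa s/2$, let $I:=\emptyset$. In this case $|C|\le2b/(\kappa s)$. Otherwise choose $z\in C$ with $b_z\le\kappa s/2$, and let
\[
I:=\{v\in U:|\Gamma(v)\sd\Gamma(z)|\le\kappa s\}.
\]
Every $v\in I$ has $|\Gamma(v)\sd C|\le2\kappa s$, so $I\subseteq C$ by Claim~\ref{cl:opt}. Every $v\in(C\cap U)\setminus I$ has $b_v>\kappa s/2$, so there are at most $2b/(\kappa s)$ such vertices. In both cases $|U\setminus I|\le Kb/s$.

The list is obtained by trying all $z_1,\dots,z_m,z,s$ and both definitions of $I$.
\end{proof}

\subsection{Handling the Undecided Vertices}\label{sec:cand}
We state the next lemma for general configurations, because we will use it again for tree metrics. Fix a height $M$ and a set $\mathcal L\subseteq\{\bot,0,\dots,M\}$ of allowed labels. For a configuration $h$ on $S$ whose labels lie in $\mathcal L$, consider an objective
\[
\Psi(h)=\sum_{v\in S}a_v+\sum_{uv\in\binom S2}\psi_{uv}(r_u,r_v,h(u,v)),\qquad|\psi_{uv}|\le B,
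\]
where $B\ge1$, and the numbers $a_v$ and the functions $\psi_{uv}$ are given.

\begin{lemma}\label{lem:complete}
Let $A\subseteq V$, let $\lambda:V\setminus A\to\mathcal L$, and let $0<\beta<1$. Put $N:=|A|+|\{v\notin A:\lambda(v)\ne\bot\}|$. In time $n^{\poly(M,B,1/\beta)}$ we can list labelings $V\to\mathcal L$ with the following property. For every configuration $h$ with labels in $\mathcal L$ that agree with $\lambda$ outside $A$, there is a configuration $h'$ whose labeling is in the list and which satisfies
\[
\Psi(h')\le\Psi(h)+\beta\,|A|\,N .
\]
\end{lemma}

The error is proportional to the number of undecided vertices. This is what makes the final guarantee multiplicative, even when $C$ is almost free of errors.

\begin{proof}[Proof of Lemma~\ref{lem:cand}]
Let $B:=4W$ and $\delta:=\gamma/(6B)$. Take $m$ and $K$ from Lemma~\ref{lem:local}, and let
\[
\beta:=\frac{\gamma}{2K(1+3mB/\gamma)} .
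\]
For every pair $(I,U)$ listed by Lemma~\ref{lem:local}, apply Lemma~\ref{lem:complete} to $\Psi_Q$ with $M=L-1$, $\mathcal L=\{\bot,L-1\}$ and $A=U\setminus I$. Let $\lambda$ be $L-1$ on $I$ and $\bot$ outside $U$. For each resulting labeling, put the set of vertices not labeled $\bot$ into $\mathcal S(Q)$. Add $\emptyset$ and the singletons.

Now suppose that all $a_v$ are nonnegative, and fix $C$. If $b>Bs^2/\gamma$, then $\Psi_Q(P_C)\ge-Bs^2\ge-\gamma b$. So the empty hierarchy, whose value is $0$, has the required property.

Otherwise, take the pair $(I,U)$ that Lemma~\ref{lem:local} provides for $C$. Deleting a vertex from $P_C$ removes a nonnegative term $a_v$ and fewer than $s$ pair terms, so it raises $\Psi_Q$ by at most $Bs$. Restricting $P_C$ to $C\cap U$ therefore raises $\Psi_Q$ by at most $3B\delta b=\gamma b/2$. The labels of this restriction agree with $\lambda$ outside $A$. Moreover,
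\[
|A|\le Kb/s,\qquad N=|U|\le s+3mb/s\le s(1+3mB/\gamma).
\]
So the additional error from Lemma~\ref{lem:complete} is at most $\beta|A|N\le\gamma b/2$.
\end{proof}

\subsection{Finishing Off}
\begin{proof}[Proof of Theorem~\ref{thm:hcc}]
By Lemma~\ref{lem:ratio}, the ratio is $\alpha_{L_0}=2+\eps$. Costs are integers between $0$ and $Wn^2$, so one call of \texttt{Fit} makes at most $Wn^2$ improvements. Each pass through the list takes $n^{\poly(L_0,\Lambda,1/\eps)}$ steps and recursive calls. The recursion has depth $L_0$, so the total time is of the same form.
\end{proof}

\section{Details of the Sampling Step}\label{sec:sampling}
In this section we prove Lemma~\ref{lem:complete}. Split $A$ into at most $q:=\lceil3B/\beta\rceil$ fixed blocks, each of size at most $\lceil|A|/q\rceil$. Starting from $h$, we process the blocks in order and place the vertices of each block anew. We will show two things: processing a block $X$ raises $\Psi$ by at most $\beta|X|N$, and the new labels on $X$ depend only on a small amount of information.

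Let $h$ now denote the current configuration, and let $S^\circ$ be its vertex set with $X$ removed. Then $|S^\circ|\le N$. An \emph{option} for $v\in X$ is either $\bot$, if that label is allowed, or a position $(\rho,g)$ for $h|_{S^\circ}$ with $\rho\in\mathcal L$. The values of the options are
\[
f_v(\bot):=0,\qquad f_v(\rho,g):=a_v+\sum_{u\in S^\circ}\psi_{uv}(r_u,\rho,g(u)).
\]
By Lemma~\ref{lem:pos}(a), each $v\in X$ currently uses some option $x_v$. By Lemma~\ref{lem:pos}(b), any choice of new options $\hat x_v$ is realized by a configuration. The pairs inside $X$ contribute at most $B\binom{|X|}2$ in absolute value, both before and after the change, and $|X|-1\le N/q$. So $\Psi$ rises by at most
\begin{equation}\label{eq:block}
\sum_{v\in X}\big(f_v(\hat x_v)-f_v(x_v)\big)+\frac\beta3\,|X|\,N .
\end{equation}
If $S^\circ=\emptyset$, all values are known exactly, and we choose a best option for each $v$. Otherwise, draw independent uniform samples $R$ and $R'$ from $S^\circ$, with replacement, of sizes
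\[
m:=\Big\lceil\frac{6B(M+1)}\beta\Big\rceil,\qquad
m':=\Big\lceil\Big(\frac{6B(m+1)(M+1)^2}\beta\Big)^2\Big\rceil .
\]
Call an option \emph{visible} if it is $\bot$, has $g\equiv0$, or has its anchor in $R$. There are at most $(m+1)(M+1)^2$ visible positions.

\begin{claim}\label{cl:visible}
The best visible option for $v$ has expected value at most $f_v(x_v)+\beta N/3$.
\end{claim}
\begin{proof}
We may assume that $x_v=(\rho,\min(\eta,h(w,\cdot)))$. For $0\le t\le\eta$, let $K_t:=\{u\in S^\circ:h(w,u)\ge t\}$. These sets are nested, and $K_0=S^\circ$. Let $\eta'\le\eta$ be the largest index for which $K_{\eta'}$ contains some $w'\in R$. Since $h(w,w')\ge\eta'$, inequality~\eqref{eq:conf} gives $r_{w'}\ge\eta'$ and
\[
\min(\eta',h(w',\cdot))=\min(\eta',h(w,\cdot)).
\]
So the visible position given by $\rho,w',\eta'$ equals $x_v$ if $\eta'=\eta$. Otherwise it differs from $x_v$ only on $K_{\eta'+1}$, a set that $R$ misses. The expected number of vertices on which they differ is therefore at most
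\[
\sum_{t=1}^{\eta}|K_t|\Big(1-\frac{|K_t|}{|S^\circ|}\Big)^m\le\frac{MN}m .
\]
Each such vertex changes the value by at most $2B$.
\end{proof}

For each visible position, estimate the sum in $f_v$ by $|S^\circ|/m'$ times the corresponding sum over $R'$. Let $\hat x_v$ be the visible option with the least estimated value, breaking ties by a fixed rule.

Given $R$, each estimate is unbiased and has standard deviation at most $BN/\sqrt{m'}$. The value of $\hat x_v$ exceeds that of the best visible option by at most twice the largest estimation error. In expectation this is at most
\[
2(m+1)(M+1)^2BN/\sqrt{m'}\le\beta N/3 .
\]
Together with Claim~\ref{cl:visible}, this shows that the expectation of~\eqref{eq:block} is at most $\beta|X|N$. Fix samples that achieve this bound, and continue with the next block. After the last block we have a configuration $h'$ with $\Psi(h')\le\Psi(h)+\beta|A|N$.

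The new labels on a block are determined by $|S^\circ|$, by the sequences $R$ and $R'$, and by the values of the current configuration on the sampled vertices. We enumerate these data for all blocks and output the labeling that each choice produces. The number of choices is at most
\[
\big((n+1)\,n^{m+m'}(M+1)^{(m+m')^2}\big)^q=n^{\poly(M,B,1/\beta)},
\]
and one of them produces the labeling of $h'$. This proves Lemma~\ref{lem:complete}.\qed

\section{Tree Metrics and Ultrametrics}\label{sec:trees}
In this section we prove Theorem~\ref{thm:main}. We assume $\Delta\ge1$ and $\eps\le1$. Each of the following steps loses a factor $1+O(\eps)$, and we rescale $\eps$ at the end. Any $p$-th powers need only be evaluated to relative precision $\eps$.

\subsection{Rounding to a Grid}
Rounding all distances by a small amount could destroy a multiplicative guarantee, because most pairs may be fitted exactly. The next proof avoids this.

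\begin{lemma}\label{lem:grid}
There is an integer $G=G(p,\eps)$ with the following property. For every tree metric $T$, there is a tree $T'$ with points at its nodes and all edges of length $1/G$ such that $\|T'-D\|_p^p\le(1+\eps)\|T-D\|_p^p$. For every ultrametric $T$, there is such an ultrametric $T'$ whose values are multiples of $1/G$ in $[0,\Delta]$.
\end{lemma}
\begin{proof}
Let $Z:=\|T-D\|_p^p$ and $e(u,v):=T(u,v)-D(u,v)$, where $D(v,v):=0$. Choose $o\in V$ with $\sum_v|e(o,v)|^p\le2Z/n$. Let
\[
x_{uv}:=\max(|e(o,u)|,|e(o,v)|,|e(u,v)|),\qquad\text{so that}\qquad\sum_{uv}x_{uv}^p\le3Z .
\]
Root the tree at $o$, and let $H(u,v):=\frac12(T(o,u)+T(o,v)-T(u,v))$. This function satisfies~\eqref{eq:conf}, and
\begin{equation}\label{eq:H}
T(u,v)=H(u,u)+H(v,v)-2H(u,v).
\end{equation}
Choose $\eta$ uniformly from $\{2^{-1},\dots,2^{-J}\}$, and round every value of $H$ to a nearest multiple of $\eta$. Rounding is monotone, so it preserves~\eqref{eq:conf}. Through~\eqref{eq:H} it defines a tree metric $T'$ of the required form, with $G=2^J$. We have $|T'-T|\le2\eta$ on every pair.

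The three values in~\eqref{eq:H} are within $\frac32x_{uv}$ of the half-integers obtained by replacing $T$ with $D$ in the definition of $H$. If $x_{uv}<\eta/4$, they are rounded to exactly these half-integers, and so $T'(u,v)=D(u,v)$. Hence, for a constant $C=C(p,\eps)$,
\[
|T'(u,v)-D(u,v)|^p\le(1+\eps/2)\,|e(u,v)|^p+C\eta^p\,\mathbf 1[\eta\le4x_{uv}] .
\]
By summing a geometric series, the last term has expectation at most $2C(4x_{uv})^p/J$. The total over all pairs is at most $6C4^pZ/J$, which is at most $\eps Z/2$ for large $J$.

For an ultrametric, first truncate its values at $\Delta$, which does not increase any error. Then round the values themselves, and repeat the argument with $x_{uv}:=|e(u,v)|$.
\end{proof}

From now on, let $M:=(2\Delta+1)G$ and $B:=(2M)^p$, and measure all lengths in units of $1/G$. For a configuration $h$ of height $M$ on $V$, the \emph{loss} of the pair $uv$ is
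\[
|G\,D(u,v)-r_u-r_v+2h(u,v)|^p\in\{0\}\cup[1,B].
\]

\subsection{Known Depths}
\begin{lemma}\label{lem:depths}
Given $r:V\to\{0,\dots,M\}$, we can find in time $n^{\poly(\Delta)}$ a tree whose total loss is at most $2+O(\eps)$ times that of any configuration with depths $r$. If $r$ is constant, the output is an ultrametric. If $r\equiv M$, the guarantee also holds against every ultrametric whose values are multiples of $1/G$ in $[0,\Delta]$.
\end{lemma}
\begin{proof}
We allow half-integral values $h(u,v)=t/2$ and use $L=2M$ levels. For $e=uv$, let $\mu_e:=2\min(r_u,r_v)$. For $0\le t\le\mu_e$, the loss is
\[
\ell_e(t):=|t-t_e^*|^p,\qquad t_e^*:=r_u+r_v-G\,D(e)\in\mathbb Z .
\]
Let $\tau(e)$ be the point of $[0,\mu_e]$ closest to $t^*_e$. Define
\[
w_t(e):=\big\lceil|\ell_e(t)-\ell_e(t-1)|/\eps\big\rceil\quad(t\le\mu_e),\qquad w_t(e):=1\quad(t>\mu_e).
\]
The differences $|\ell_e(t)-\ell_e(t-1)|$ lie in $[1,B]$, so we may take $\Lambda=\lceil B/\eps\rceil$. On $[0,\mu_e]$, the function $\ell_e$ is monotone on each side of $\tau(e)$. Thus for $0\le t\le\mu_e$,
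\begin{equation}\label{eq:loss}
\ell_e(t)-\ell_e(\tau(e))\le\eps\,c_e(t)\le(1+\eps)\big(\ell_e(t)-\ell_e(\tau(e))\big).
\end{equation}

Compute $Q$ by Theorem~\ref{thm:hcc}, and replace $Q(e)$ with $\min(Q(e),\mu_e)$. This does not raise $c_e$, because $\tau(e)\le\mu_e$. With diagonal values $2r_v$, the new function satisfies~\eqref{eq:conf}. It therefore describes a tree with edges of length $1/2$ in which the points have depths $r$. This tree gives an ultrametric when $r$ is constant.

Each solution that we compare against is given by a hierarchy with $t\le\mu_e$ on every pair. The guarantee now follows from~\eqref{eq:loss}, since the terms $\ell_e(\tau(e))$ are nonnegative and are paid by both solutions.
\end{proof}

Lemmas~\ref{lem:grid} and~\ref{lem:depths} with $r\equiv M$ prove Theorem~\ref{thm:main} for ultrametrics.

\subsection{Finding the Depths}
Among all trees with points at nodes and edges of length $1/G$, take one of least total loss $Z$. Root it at a centroid, so that each \emph{branch}, meaning the subtree of a child of the root, contains at most $n/2$ points. Let $h$ be its configuration.

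\begin{claim}\label{cl:height}
All depths in $h$ are at most $M$.
\end{claim}
\begin{proof}
Suppose that a deepest point $v$ has depth greater than $M$, and move it to its parent node. Let $\sigma:=(G\Delta+1)^p-(G\Delta)^p$.

At least $n/2$ points lie outside the branch of $v$. Their distances to $v$ decrease by $1$ and remain at least $2G\Delta$. By convexity, each of these losses falls by at least $\sigma$.

Fewer than $n/2$ other points lie in the branch of $v$. The distance from $v$ to such a point either decreases by $1$ or increases from $0$ to $1$. If the absolute error grows, then its old value was at most $G\Delta$. So each of these losses rises by at most $\sigma$. The total loss falls, which is a contradiction.
\end{proof}

For $n\le3$ we can try all depth vectors, so assume $n\ge4$. Let $b_v$ now denote the number of pairs at $v$ with nonzero loss in $h$, and let $b:=\sum_vb_v\le2Z$. A position $x=(\rho,g)$ for $h|_{V\setminus\{v\}}$ predicts the distance $\rho+r_u-2g(u)$ to a point $u$. Let $E_x$ be the set of points $u\ne v$ for which this prediction differs from $G\,D(u,v)$.

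\begin{claim}\label{cl:fragile}
If $\rho\ne r_v$, then $x$ and the true position of $v$ predict different distances to all points $u\neq v$ outside some single branch. Moreover, $|E_x|\ge\kappa n$, where $\kappa:=1/(4(B+1))$.
\end{claim}
\begin{proof}
Let $(\rho_1,g_1)$ be the deeper of the two positions and $(\rho_2,g_2)$ the other one. The function $g_1$ vanishes outside one branch. Wherever it vanishes, the deeper position predicts $\rho_1+r_u>\rho_2+r_u-2g_2(u)$.

There are at least $n/2-1\ge n/4$ such points, and for each of them one of the two predictions is wrong. Hence $|E_x|+b_v\ge n/4$. Moving $v$ to $x$ cannot lower the total loss, so $b_v\le B|E_x|$. The bound follows.
\end{proof}

\begin{lemma}\label{lem:types}
In time $n^{\poly(\Delta)}$ we can list depth vectors such that one of them is the depth vector of a configuration of total loss at most $(1+\eps)Z$.
\end{lemma}
\begin{proof}
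Let $\delta:=\eps/(16B)$. Choose $m\ge3$ with $m^2(M+1)^2(1-\kappa)^{m-2}\le\delta$; we can take $m=\poly(B,1/\eps)$. Draw $R=(z_1,\dots,z_m)$ independently and uniformly from $V$.

Using only $h|_R$, we define a set $A$ and a labeling $\lambda$ of $V\setminus A$. Sampled points get their true depths. For $v\notin R$, say that a position anchored in $R$ \emph{fits} if it predicts $G\,D(v,z_j)$ correctly for every $j$. If some position fits, let $\lambda(v)$ be the depth of the first one in a fixed order. Otherwise put $v$ into $A$.

By Lemma~\ref{lem:pos}(a), the true position of $v$ agrees on $R$ with a position anchored in $R$. That position fits unless some pair $vz_j$ has nonzero loss. So $\E|A|\le mb/n$.

Let $\mathcal E$ be the event that $R$ is not contained in a single branch. It fails with probability at most $2^{1-m}\le1/4$. Suppose that $\mathcal E$ holds and that $v$ receives a wrong depth from a position $x$ anchored at $z_i$. By Claim~\ref{cl:fragile}, $x$ and the true position disagree at some $z_j$. Since $x$ fits, the pair $vz_j$ has nonzero loss, and all sample points avoid $E_x$. Take a union bound over $i$, $j$, and the two integers that describe $x$. Once $z_i$ and $z_j$ are fixed, at least $m-2$ independent samples must avoid a set of size at least $\kappa n$. So the probability that $\mathcal E$ holds and $v$ receives a wrong depth is at most
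\[
m^2(M+1)^2\,\frac{b_v}n\,(1-\kappa)^{m-2}\le\frac{\delta b_v}n .
\]
By Markov's inequality, there is a sample for which $|A|\le4mb/n$ and at most $4\delta b/n$ points receive wrong depths.

Fix such a sample. Move each wrongly labeled point $v$ to the position $(\lambda(v),0)$. This raises the total loss by at most $4B\delta b\le\eps Z/2$, and the new configuration agrees with $\lambda$ outside $A$. Apply Lemma~\ref{lem:complete} to the total loss, with $\mathcal L=\{0,\dots,M\}$ and $\beta:=\eps/(16m)$. Its error is at most $\beta|A|n\le4\beta mb\le\eps Z/2$.

The algorithm enumerates $R$ and $h|_R$, and outputs the union of the resulting lists.
\end{proof}

To finish, run Lemma~\ref{lem:depths} on every depth vector from Lemma~\ref{lem:types} and return the best tree. Its loss is at most $(2+O(\eps))Z$. By Lemma~\ref{lem:grid}, $Z$ is within a factor $1+\eps$ of the optimum over all tree metrics. This completes the proof of Theorem~\ref{thm:main}.\qed

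\section{Distances of Unbounded Magnitude}\label{sec:float}
In this section we prove Theorem~\ref{thm:float}, assuming $\eps\le1$. We cut the range of distances into intervals of bounded ratio and treat them from the top down. The finest level of each interval gets extra weight, which pays for the effect of its errors on the next interval.

For an ultrametric $U$ and a threshold $\theta\ge0$, let $\err_\theta(U)$ be the number of pairs $e$ for which exactly one of $D(e)\le\theta$ and $U(e)\le\theta$ holds. Then
\[
\|U-D\|_1=\int_0^\infty\err_\theta(U)\,d\theta .
\]
There is an optimal ultrametric $P$ whose nonzero values are all values of $D$. Indeed, between two consecutive values in $\{0\}\cup D(\binom V2)$, we can use throughout the best of the threshold partitions that occur there. From the largest value on, we can use a single cluster. Let $\opt:=\|P-D\|_1$. The function $\err_\theta(P)$ is constant on each interval $[2^i,2^i+2^{i-\nu})$, so
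\begin{equation}\label{eq:dyadic}
\sum_{i\in\mathbb Z}2^i\,\err_{2^i}(P)\le2^\nu\,\opt .
\end{equation}

Let $k:=\lceil48\cdot2^\nu/\eps\rceil$. Choose powers of two $\theta_0>\theta_1>\dots>\theta_J$ with consecutive ratios $2^k$, such that $\theta_0\ge\max D$ and $\theta_J<1$. The algorithm tries all $k$ residues of $\log_2\theta_0$ modulo $k$ and returns the best result. Write $x_j:=\err_{\theta_j}(P)$. By~\eqref{eq:dyadic}, one of the residues satisfies
\begin{equation}\label{eq:shift}
\sum_j\theta_jx_j\le\eps\,\opt/48 .
\end{equation}

We construct an ultrametric $Q$ through its threshold partitions. At thresholds at least $\theta_0$ it has a single cluster. For $j=1,\dots,J$, let $\Pi_{j-1}$ be its partition at threshold $\theta_{j-1}$. We choose refinements of $\Pi_{j-1}$ for the thresholds in $[\theta_j,\theta_{j-1})$, aiming to minimize
\[
F_j(Q):=\int_{\theta_j}^{\theta_{j-1}}\err_\theta(Q)\,d\theta+6\,\theta_j\,\err_{\theta_j}(Q).
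\]
All values of $D$ in this interval are multiples of $\theta_j2^{-\nu}$. So, after scaling, we have an instance of the weighted hierarchical problem on each part of $\Pi_{j-1}$. It has at most $2^{k+\nu}$ levels, and its weights are at most $1+6\cdot2^\nu$. We solve it by Theorem~\ref{thm:hcc} with ratio $\alpha:=2+\eps/2$. Finally, we use $\Pi_J$ for all thresholds below $\theta_J$. The running time is polynomial in the length of the input.

Write $y_j:=\err_{\theta_j}(Q)$, and note that $x_0=y_0=0$. One feasible choice in step $j$ is to intersect the threshold partitions of $P$ with $\Pi_{j-1}$. This affects only pairs that are together in $P$ at threshold $\theta_{j-1}$ but separated by $\Pi_{j-1}$. There are at most $x_{j-1}+y_{j-1}$ such pairs, and each has total weight at most $2\theta_{j-1}$ in $F_j$. Since $\alpha\le3$,
\[
F_j(Q)\le\alpha F_j(P)+6\,\theta_{j-1}(x_{j-1}+y_{j-1}).
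\]
Sum over $j$. The terms $6\theta_jy_j$ with $j<J$ cancel. The remaining term $6\theta_Jy_J$ on the left covers the cost $\theta_Jy_J$ of the thresholds below $\theta_J$. By~\eqref{eq:shift},
\[
\|Q-D\|_1\le\alpha\,\opt+(6\alpha+6)\sum_j\theta_jx_j\le(2+\eps)\,\opt .
\]
This proves Theorem~\ref{thm:float}.\qed

\end{document}
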